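# Exact Anomalous Dimensions of Heavy Operators from Inelastic Magnon Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the spin chain that governs open strings attached to non-maximal giant gravitons and dual giant gravitons, on which bulk and boundary magnons scatter inelastically. For a string with one bulk and two boundary magnons we construct exact one loop eigenstates, without assuming that the magnons are well separated. For giant gravitons we determine the spectrum completely in an explicit window of energies, which fills the three magnon band as the giants become maximal. In this window the spectrum is pure point and dense, and it is fixed by a single equation between elliptic integrals. For three or more magnons we prove that every finite range conserved charge is a polynomial in the Hamiltonian, unless each endpoint lies on a maximal or a point-like giant. This conclusion survives finite range higher loop corrections to all orders.

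## 1 Introduction

Operators of $\mathcal N=4$ super Yang-Mills theory with a dimension of order $N$ describe giant graviton branes and their open string excitations. In the $su(2)$ sector the string is a word built from two scalars $Z$ and $Y$, and the $Y$s are its magnons. For a maximal giant the one loop dilatation operator is an integrable open spin chain [1]. For any other giant, $Z$s pass between the string and the brane, so the length of the chain fluctuates [2, 3, 4].

De Mello Koch, Tahiridimbisoa and Mathwin [5] constructed asymptotic eigenstates of this chain, in which all magnons are far apart. The energies match those of polygonal strings drawn on the LLM plane. They also found that a bulk magnon scatters inelastically from a boundary magnon, so that the boundary Yang-Baxter equation fails. Two questions remain. The first is how the asymptotic states combine into exact eigenstates, which [5] could not answer without integrability. The second is whether conserved charges are really absent. Inelastic scattering does not settle this. For example, two particles of mass ratio three in a box exchange momentum inelastically, yet are solved by a Bethe ansatz [6].

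There is closely related work on both questions. Berenstein, Correa and Vázquez [3] found continuous bands in the spectrum. On numerical evidence they conjectured that the chain is integrable, although not by a Bethe ansatz. Berenstein and Dzienkowski [7] obtained the exact ground state, and its stability was studied in [8]. Dzienkowski [9] discussed the exactly solvable two magnon chain, exhibited a special eigenstate with three magnons, and suggested that sums of such states might give more. De Mello Koch and van Zyl [10] found the bound state poles of the reflection matrix and computed it to two loops. A recent study of classical open strings [11] still lists integrability for these boundary conditions as unclear.

In this article we obtain two results. The first concerns the three magnon string of [5], the simplest one containing a bulk magnon. Its repeated inelastic collisions can terminate, which produces exact eigenstates. In a window of energies we prove that this mechanism accounts for the whole spectrum. For a single giant orbiting at any radius $0<r<1$ the window is $2(1+r)^2<E<6+2r^2$, and the anomalous dimensions in it are the solutions of (5.3). The second result holds for any number $M\ge3$ of magnons and for both kinds of giant. It states that the Hamiltonian generates all finite range conserved charges, except at the known integrable points. This rules out the conjecture of [3] within that class of charges.

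Several of our tools come from other subjects. Cancelling boundary terms alternately on two walls goes back to Ursell's edge waves [12]. In queueing theory it is the compensation approach [13], whose finite version has been studied for stationary measures [14]. Restricting a generating function to an elliptic curve with two involutions is the method of [15]. Direct proofs that local charges are absent were pioneered by Shiraishi [16], using a different argument. As far as we know, the spectral theorem and the classification of charges given here are new.

The plan of the article is as follows. Section 2 recalls the Hamiltonian and section 3 builds exact eigenstates. Section 4 determines the spectrum in the window, and section 5 makes the answer explicit for a single giant. Conserved charges are classified in section 6, and we conclude in section 7. Three Appendices complete the proofs.

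## 2 The Open String Hamiltonian

In this section we collect what we need about the dilatation operator. We take $N\to\infty$ first, holding the number of magnons and the positions of the giants fixed.

A string with $M=L+1$ magnons is a word $YZ^{n_1}Y\cdots Z^{n_L}Y$. The corresponding states $|n_1,\dots,n_L\rangle$, with $n_l\ge0$, are orthonormal. For each gap introduce a Cuntz oscillator,
$$a^\dagger|n\rangle=|n+1\rangle,\qquad a|n+1\rangle=|n\rangle,\qquad a|0\rangle=0 .$$
The one loop dilatation operator is $g^2H$, where $g^2=g_{YM}^2N/8\pi^2$ and [2, 4, 7, 8]
$$H=\sum_{l=0}^{L}(a_{l+1}-a_l)^\dagger(a_{l+1}-a_l),\qquad a_0=\alpha,\quad a_{L+1}=\beta. \tag{2.1}$$
The complex numbers $\alpha,\beta$ locate the two endpoints on the LLM plane. A giant of momentum $n$ has $|\alpha|=\sqrt{1-n/N}$, and a dual giant has $|\alpha|=\sqrt{1+n/N}$. For a string with both ends on one giant we have $\alpha=\beta=r$, and (2.1) is the action given in section 3 of [5].

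When all gaps are large, a plane wave $\prod_l z_l^{n_l}$ has energy
$$h(z)=\sum_{l=0}^L(z_{l+1}-z_l)(\bar z_{l+1}-\bar z_l),\qquad z_0=\alpha,\quad z_{L+1}=\beta. \tag{2.2}$$
For $|z_l|=1$ this is the sum of the squared lengths of the sides of a polygon, which is the asymptotic energy of [5]. Each such value belongs to the spectrum of $H$, since a plane wave cut off to a large box far from the walls $n_l=0$ is an approximate eigenvector. Off the unit circle we define $h$ by replacing $\bar z_l$ with $1/z_l$ for $1\le l\le L$.

Now take three magnons and write $(z_1,z_2)=(x,y)$. Define
$$|x,y\rangle=\sum_{n_1,n_2\ge0} x^{n_1}y^{n_2}|n_1,n_2\rangle ,$$
which is normalizable for $|x|,|y|<1$. Using $a_1|x,y\rangle=x|x,y\rangle$ and $a_1^\dagger|x,y\rangle=(|x,y\rangle-|0,y\rangle)/x$, and the same for $a_2$, we find
$$H|x,y\rangle=h\,|x,y\rangle-u\,|0,y\rangle-v\,|x,0\rangle,\qquad u=2-\frac{\alpha+y}{x},\qquad v=2-\frac{\beta+x}{y}. \tag{2.3}$$
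Put $\epsilon=4+|\alpha|^2+|\beta|^2-E$. The energy shell $h=E$ is the curve
$$K(x,y)\equiv xy(E-h)=x^2+y^2+\beta x+\alpha y+\bar\alpha x^2y+\bar\beta xy^2-\epsilon xy=0. \tag{2.4}$$
It is quadratic in each variable. Exchanging the two roots gives the involutions
$$s_1:\ x\to\frac{y(\alpha+y)}{(1+\bar\alpha y)\,x},\qquad\qquad s_2:\ y\to\frac{x(\beta+x)}{(1+\bar\beta x)\,y}, \tag{2.5}$$
in which the other coordinate is held fixed. These are the inelastic collisions of the bulk magnon with the left and right boundary magnons.

## 3 Exact Eigenstates from Chains of Collisions

Our goal in this section is to cancel the last two terms of (2.3) by adding states of equal energy. Begin at a point $P_0=(x_0,y_0)$ and apply the two collisions alternately:
$$P_j=(x_j,y_j),\qquad P_j'=s_2P_j=(x_j,y_{j+1}),\qquad P_{j+1}=s_1P_j' .$$
For an integer $J\ge0$ consider
$$|\psi\rangle=\sum_{j=0}^Jc_j|P_j\rangle-\sum_{j=0}^{J-1}c_j'|P_j'\rangle,\qquad c_j'=c_j\frac{v(P_j)}{v(P_j')},\qquad c_{j+1}=c_j'\frac{u(P_j')}{u(P_{j+1})}, \tag{3.1}$$
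with $c_0=1$. The first relation cancels $|x_j,0\rangle$ and the second cancels $|0,y_{j+1}\rangle$. Only the two ends of the chain survive:
$$(H-E)|\psi\rangle=-u(P_0)|0,y_0\rangle-c_J\,v(P_J)|x_J,0\rangle .$$
We therefore impose $u(P_0)=v(P_J)=0$. Written out, the conditions are
$$2x_0=\alpha+y_0,\qquad y_jy_{j+1}=\frac{x_j(\beta+x_j)}{1+\bar\beta x_j},\qquad x_jx_{j+1}=\frac{y_{j+1}(\alpha+y_{j+1})}{1+\bar\alpha y_{j+1}},\qquad 2y_J=\beta+x_J, \tag{3.2}$$
with $j=0,\dots,J-1$. These are $2J+2$ equations for $2J+2$ unknowns. The energy is $E=\mathcal E(y_0)$, where
$$\mathcal E(y)=h\Big(\frac{\alpha+y}{2},y\Big)=\frac32+\frac{|\alpha|^2}{2}+|\beta|^2-\frac{\alpha+2\beta}{2y}-\frac{(\bar\alpha+2\bar\beta)\,y}{2}. \tag{3.3}$$

Suppose that the $2J+1$ points are distinct, that their coordinates are non-zero and lie inside the unit disk, and that the denominators in (3.1) do not vanish. Then $|\psi\rangle$ is normalizable, and it is non-zero because distinct coherent states are linearly independent. It is an exact eigenstate, whether the endpoints lie on giants or on dual giants.

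The simplest example is $J=0$. It gives $x_0=(2\alpha+\beta)/3$, $y_0=(\alpha+2\beta)/3$ and $E=|\alpha-\beta|^2/3$, which is the ground state of [7].

Next take $J=1$ on a single giant, $\alpha=\beta=r<1$. Set $x_0=y_1=w$ and $y_0=x_1=2w-r$. Equations (3.2) are solved if $2rw^2+(1-r^2)w-2r=0$. The positive root has $r<w<2w-r<1$, and (3.3) gives
$$E=2(1+r^2)-\sqrt{1+14r^2+r^4}=1-5r^2+O(r^4). \tag{3.4}$$
We can check this by perturbing the state $|1,0\rangle+|0,1\rangle$ of the maximal giant. The constant term of $H$ contributes $2r^2$, mixing with $|0,0\rangle$ contributes $2r^2$, and mixing with words containing two $Z$s contributes $-9r^2$.

There is also a degenerate solution $w=0$. It corresponds to the coherent state combination $|x{=}0,y{=}{-r}\rangle-|x{=}{-r},y{=}0\rangle$, with $E=3(1+r^2)$. The construction of the next section treats such degenerate chains on the same footing as the others.

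## 4 Large $N$ Diagonalization: The Complete Spectrum in a Window

We now show that, in a range of energies, the chains give the entire spectrum. Take three magnons and $0<|\alpha|,|\beta|<1$. Let $\mathcal W$ be the set of real $E$ for which
$$|\epsilon-2\,\mathrm{Re}(\bar\alpha z)|<2|z+\beta|,\qquad |\epsilon-2\,\mathrm{Re}(\bar\beta z)|<2|z+\alpha|\qquad\text{for all }|z|=1, \tag{4.1}$$
with the finitely many critical values of $h$ removed. The inequalities hold, for example, whenever $|\epsilon|<2(1-|\alpha|-|\beta|)$. For $E\in\mathcal W$, Appendix A establishes two facts.

1. The part $\Sigma$ of the curve (2.4) with $|x|<1$ coincides with the part with $|y|<1$. It is a smooth annulus, with $|x|=|y|=1$ on its boundary. It has a conformal coordinate $t\sim t+2\pi$, $|\mathrm{Im}\,t|<b$, in which
$$s_1:t\to\theta-t,\qquad s_2:t\to-\theta-t,\qquad\theta\text{ real}. \tag{4.2}$$

2. On $\Sigma$ the function $u$ has exactly one zero $A=(x_A,y_A)$, and $v$ has exactly one zero $B=(x_B,y_B)$. Each has exactly one pole, at $O=(0,0)$. These zeros and poles are simple. On the boundary, with positive constants $C,C'$,
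$$|u|=C\,|1-\bar y_Ay|,\qquad |v|=C'\,|1-\bar x_Bx| . \tag{4.3}$$

Define $2\eta=t(B)-t(A)$. Both angles are elliptic integrals:
$$2\theta=\frac{2\pi}{\Omega}\int_{(0,-\alpha)}^{(-\beta,0)}\frac{dx}{\partial_yK},\qquad 2\eta=\frac{2\pi}{\Omega}\int_A^B\frac{dx}{\partial_yK},\qquad\Omega=\oint\frac{dx}{\partial_yK}.$$
The paths lie in $\Sigma$, and the closed one goes once around the annulus. Our first result is the following.

*The spectrum of $H$ in $\mathcal W$ is pure point, and the eigenvalues are dense in $\mathcal W$. An energy $E\in\mathcal W$ is an eigenvalue if and only if*
$$J\,\theta(E)-\eta(E)\in\pi\mathbb Z\qquad\text{for some integer }J\ge0. \tag{4.4}$$
*For each solution, (4.7) and (4.8) below give an eigenfunction which decays exponentially in $n_1,n_2$.*

Since $s_1s_2$ is the translation $t\to t+2\theta$, equation (4.4) says that $(s_1s_2)^JA=B$. This is the chain condition of section 3.

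We first show that (4.4) is necessary, even for wave functions that are not normalizable. Let $\psi\neq0$ solve the difference equation $H\psi=E\psi$ and grow at most polynomially. Then $\Psi(x,y)=\langle\psi|x,y\rangle$ is holomorphic for $|x|,|y|<1$. By (2.3), the eigenvalue equation is equivalent to
$$(h-E)\,\Psi(x,y)=u\,G(y)+v\,F(x),\qquad F(x)=\Psi(x,0),\quad G(y)=\Psi(0,y). \tag{4.5}$$
On $\Sigma$ the left side vanishes, so $vF=-uG$ there. If one of $F,G$ vanished identically then so would the other, and hence so would $\Psi$. Thus neither does.

Choose a closed subannulus $|\mathrm{Im}\,t|\le b'<b$ containing $A$ and $B$. It is invariant under $s_1$ and $s_2$, and $F$ and $G$ have finitely many zeros in it. The poles of $u$ and $v$ at $O$ cancel, so counting with multiplicity
$$\{\text{zeros of }F\}+B=\{\text{zeros of }G\}+A. \tag{4.6}$$
Since $F$ depends only on $x$, its zeros come in pairs $\{t,-\theta-t\}$. A zero at a fixed point of $s_2$ has even order and counts as coincident pairs. In the same way the zeros of $G$ come in pairs $\{t,\theta-t\}$. By (4.6) the two functions have the same number $J$ of pairs. Summing $t$ over both sides of (4.6) gives
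$$-J\theta+t(B)=J\theta+t(A)\pmod{2\pi},$$
which is (4.4).

Conversely, suppose that (4.4) holds. Form the chain with $P_0=A$ and $P_J=B$. It lies in $\Sigma$, so all $|x_j|,|y_j|<1$. Define
$$F(x)=\frac{1}{1-\bar x_Jx}\prod_{j=0}^{J-1}\frac{x-x_j}{1-\bar x_jx},\qquad G(y)=\frac{c}{1-\bar y_0y}\prod_{j=1}^{J}\frac{y-y_j}{1-\bar y_jy}, \tag{4.7}$$
with a constant $c\neq0$ to be fixed. On $\Sigma$ the zeros of $F$ are $P_j$ and $P'_j$ for $0\le j<J$. The zeros of $G$ are $P_{j+1}$ and $P_j'$ for the same $j$. Hence (4.6) holds, and $vF/uG$ has neither zeros nor poles. Each factor in the two products has modulus one on the boundary. By (4.3), $|vF/uG|$ therefore takes one constant value on both boundary circles. The maximum principle, applied to this ratio and its inverse, shows that the ratio is constant. Choose $c$ so that it equals $-1$, and put
$$\Psi(x,y)=-\frac{y(2x-\alpha-y)\,G(y)+x(2y-\beta-x)\,F(x)}{K(x,y)}. \tag{4.8}$$
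The numerator is holomorphic near the closed bidisk $|x|,|y|\le1$. It vanishes on $\Sigma$, and by analytic continuation on the curve slightly beyond the boundary of $\Sigma$. Since the gradient of $K$ is non-zero there, $\Psi$ is holomorphic near the closed bidisk, and its Taylor coefficients decay exponentially. Setting $y=0$ or $x=0$ in (4.8) returns $F$ or $G$. Thus $\Psi\ne0$ solves (4.5), and the complex conjugates of its Taylor coefficients form a normalizable eigenfunction. This argument does not require the points of the chain to be distinct.

It remains to exclude continuous spectrum. The spectral measure of $H$ is carried by energies which admit a non-zero, polynomially bounded solution (Appendix B). We have just shown that each such energy in $\mathcal W$ is a true eigenvalue. A self-adjoint operator on a separable Hilbert space has only countably many eigenvalues. The spectral measure in $\mathcal W$ is therefore carried by a countable set, so it is pure point. Finally, every $E\in\mathcal W$ is a value of $h$ with $|x|=|y|=1$, and so lies in the spectrum. The eigenvalues must then be dense in $\mathcal W$, which completes the proof.

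## 5 Strings on a Single Giant Graviton

We now specialize to $\alpha=\beta=r$ with $0<r<1$, where everything can be written in terms of real integrals.

With $s=|z+r|\in[1-r,1+r]$ and $m^2=\epsilon+2+r^2=6+3r^2-E$, the condition (4.1) reads $(s-1)^2<m^2<(s+1)^2$ for all $s$. This is $r<m<2-r$, or
$$2(1+r)^2<E<6+2r^2. \tag{5.1}$$
The window is non-empty for every $r<1$. As $r\to0$ it becomes the full band $2<E<6$ of asymptotic three magnon energies.

The discriminant of $K$ with respect to $x$ factorizes:
$$\Delta(y)=(ry^2-\sigma_+y+r)(ry^2-\sigma_-y+r),\qquad\sigma_\pm=(m\pm1)^2-1-r^2. \tag{5.2}$$
In the window, $\sigma_+>2r$ and $\sigma_-<-2r$. The four roots are thus real and distinct, and no critical value has to be removed from (5.1). The two roots in the unit disk obey $y_-<0<y_+$. The real oval of the curve over $[y_-,y_+]$ goes once around $\Sigma$.

By (3.3), $y_A$ is the root in the unit disk of
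$$r\,(y_A+1/y_A)=1+r^2-\tfrac23E=\sigma_--\tfrac13(m-3)^2 ,$$
so that $y_-<y_A<0$. We have $\partial_xK=r>0$ at $O$, and $\partial_xK=y_A(m^2/3-3)>0$ at $A$. Both points therefore lie on the branch $\partial_xK=+\sqrt\Delta$ of the oval. Define
$$I(y_1,y_2)=\int_{y_1}^{y_2}\frac{dy}{\sqrt{\Delta(y)}} .$$
On this branch we can take $dt=\pi\,dy/\big(I(y_-,y_+)\sqrt\Delta\big)$.

The symmetry $x\leftrightarrow y$ fixes $O$, so it acts as $t\to2t(O)-t$. It exchanges $A$ with $B$, and $(0,-r)$ with $(-r,0)=s_1O$. Modulo $\pi$ we thus have $\theta=t(s_1O)-t(O)$ and $\eta=t(O)-t(A)$, which gives
$$\theta=\frac{2\pi\,I(0,y_+)}{I(y_-,y_+)},\qquad\eta=\frac{\pi\,I(y_A,0)}{I(y_-,y_+)} .$$
The exact one loop anomalous dimensions in the window are therefore $g^2E$, where $E$ solves
$$2J\,I(0,y_+)-I(y_A,0)=k\,I(y_-,y_+),\qquad J=0,1,2,\dots,\quad k\in\mathbb Z. \tag{5.3}$$

As a check, let $r\to0$ with $E=4-2\cos p$. After rescaling $y\to ry$ the discriminant becomes quadratic and the integrals are elementary. One finds $\theta=p$ and $e^{i\eta}=(2-e^{-ip})/(2-e^{ip})$, so that (5.3) becomes
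$$e^{iJp}=\pm\frac{2-e^{-ip}}{2-e^{ip}} .$$
This is the Bethe equation for a string containing $J$ $Z$s on a maximal giant. Indeed, in that case the interior equation is solved by $e^{\pm ipn_1}$, and the two ends impose $\psi_{-1}=2\psi_0$ and $\psi_{J+1}=2\psi_J$. For $r>0$ the number of $Z$s in the word fluctuates, but the integer $J$ still labels the exact eigenstates.

The absence of a continuum has a simple description on the LLM plane. The string is the polygon with vertices $r,x,y,r$, and the gaps $n_1,n_2$ grow with the group velocities $\partial h/\partial\arg x$ and $\partial h/\partial\arg y$. On the boundary of $\Sigma$, $\arg x$ and $\arg y$ increase together while $h$ is constant, so the two velocities have opposite signs. One gap is always closing and the three magnons never fly apart. In the window, the string energies of [5] are the closure of the set of exact bound state energies.

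## 6 Conserved Charges

The label $J$ might suggest that a higher conserved charge is present. In this section we show that there is none of finite range, for any number of magnons.

Let $\mathcal A$ be the algebra of polynomials in the $a_l$ and $a_l^\dagger$. Its elements change each gap by a bounded amount, with amplitudes that become independent of a gap once it is large. They may act on all of the magnons at once. In particular $\mathcal A$ contains the local charges of a spin chain and their products. Our second result is the following.

*Let $M\ge3$, and suppose that at least one of $|\alpha|,|\beta|$ is different from both $0$ and $1$. Then every $Q\in\mathcal A$ which commutes with $H$ is a polynomial in $H$.*

By reflecting the chain we may assume $0<|\alpha|\neq1$. The only relation obeyed by a single oscillator is $aa^\dagger=1$. The substitution $a_l\to z_l$, $a_l^\dagger\to1/z_l$ at any set of sites therefore preserves products. Substituting at every site turns $Q$ into a Laurent polynomial $\hat Q(z)$, which we call its symbol. The symbol of $H$ is $h$.

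We first show that $\hat Q$ is unchanged by collisions. Substitute generic phases at all sites except $l$. Up to a constant, $H$ becomes $2a^\dagger a-wa^\dagger-\bar wa$, with $w=z_{l-1}+z_{l+1}\ne0$. This is a tridiagonal matrix with non-zero off diagonal entries, so its eigenvalue recursion has a unique solution up to scale. With $z'=w/(\bar wz)$ and generic $z$, the solution is
$$\phi_n=(2-w/z')\,z^n-(2-w/z)\,z'^{\,n}.$$
The substituted $Q$ is a band matrix which commutes with the substituted $H$, so $Q\phi$ is a multiple of $\phi$. At large $n$ it multiplies the two terms by $\hat Q|_{z_l=z}$ and $\hat Q|_{z_l=z'}$, which must therefore agree. Thus $\hat Q$ is invariant under each of the maps
$$s_l:\ z_l\to\frac{z_{l-1}+z_{l+1}}{(\bar z_{l-1}+\bar z_{l+1})\,z_l},\qquad l=1,\dots,L. \tag{6.1}$$

Consider first three magnons, for which (6.1) is (2.5), and allow any $\beta$. Take a generic complex $E$. The closure of (2.4) in $\mathbb{CP}^1\times\mathbb{CP}^1$ is a smooth curve of bidegree $(2,2)$, and hence is connected. On it, $\hat Q$ can have poles only where a coordinate is zero or infinite. The points with a vanishing coordinate are
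$$(0,-\alpha),\qquad(0,0)=s_2(0,-\alpha),\qquad(-\beta,0)=s_1(0,0).$$
The set of poles is invariant under $s_1$ and $s_2$. However,
$$s_1(0,-\alpha)=\Big(-\frac{\bar\beta\alpha^2+\epsilon\alpha+\beta}{1-|\alpha|^2},\,-\alpha\Big) \tag{6.2}$$
has finite non-zero coordinates, because $0<|\alpha|\ne1$. So $\hat Q$ is regular at (6.2), and hence at all three points. The points with an infinite coordinate are handled in the same way, using the map $(x,y,E)\to(1/\bar x,1/\bar y,\bar E)$, which preserves (2.4) and commutes with $s_1,s_2$. Having no poles, $\hat Q$ is constant on the curve. Since this holds for generic $E$,
$$\partial_x\hat Q\,\partial_yh-\partial_y\hat Q\,\partial_xh=0. \tag{6.3}$$

With more magnons, set $(x,y)=(z_1,z_2)$ and fix $z_3,\dots,z_L$ on the unit circle. Up to a constant, $h$ is then the three magnon energy with $\beta$ replaced by $z_3$. Hence (6.3) holds for every $L\ge2$.

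Let $fx^k$ be the highest power of $x$ in $\hat Q\neq0$. We have $k\ge0$, since $s_1$ exchanges positive and negative powers of $x$. The highest term of $h$ is $-\rho x$, with $\rho=\bar\alpha+1/y$. The coefficient of $x^k$ in (6.3) gives $\rho\,\partial_yf=kf\,\partial_y\rho$, so $f=c\rho^k$ with $c$ independent of $y$. Evaluating at $y=1$, where $\rho\ne0$, shows that $c$ is a Laurent polynomial in $z_3,\dots,z_L$. Subtracting $c(-h)^k$ lowers the degree and preserves both (6.3) and invariance under $s_1$. Repeating this step gives
$$\hat Q=\sum_kc_k(z_3,\dots,z_L)\,h^k. \tag{6.4}$$

We now remove the remaining variables one at a time. Suppose that the $c_k$ depend only on $z_l,\dots,z_L$, with $l\ge3$. Both $\hat Q$ and $h$ are invariant under $s_l$. Varying $z_1$ changes $h$, but changes neither $c_k$ nor $c_k\circ s_l$. Thus each $c_k$ is separately invariant. The image of $z_l$ under (6.1) is a non-constant function of $z_{l-1}$, on which $c_k$ does not depend. It follows that $c_k$ is independent of $z_l$. By induction the $c_k$ are constants, and $\hat Q=p(h)$ for a polynomial $p$.

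The operator $Q-p(H)$ is conserved and has vanishing symbol. Appendix C shows that such an operator is zero, which completes the proof.

The hypothesis on the endpoints cannot be dropped. For $|\alpha|=1$ the end magnon hops like a bulk magnon, and for $\alpha=0$ it is frozen and acts as a boundary field. If each end is of one of these types, $H$ is the Heisenberg chain on a line, a half line or an interval, whose higher local charges are known [1, 17].

Higher loops cannot restore the charges. Suppose that the anomalous dilatation operator is $g^2\mathcal H$, where $\mathcal H=H+g^2H_1+\cdots$ and all $H_k\in\mathcal A$. This says that each order has finite range, and it holds for the explicit two loop operator [7]. Let $Q=Q_0+g^2Q_1+\cdots$, with $Q_k\in\mathcal A$, commute with $\mathcal H$. At lowest order $[Q_0,H]=0$, so $Q_0=p_0(H)$. Then $(Q-p_0(\mathcal H))/g^2$ is a conserved series of the same type. Iterating, we obtain
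$$Q=\sum_{k\ge0}g^{2k}p_k(\mathcal H) \tag{6.5}$$
with polynomials $p_k$, whatever the form of the $H_k$.

## 7 Conclusions

We have replaced the asymptotic three magnon states of [5] by exact eigenstates. In the window $\mathcal W$ the result is the full spectrum, given by (4.4), or by (5.3) for a single giant. We have also replaced the failure of the boundary Yang-Baxter equation by a classification of conserved charges, valid for every $M\ge3$ and all positions of the giants away from the integrable points.

The two results are consistent. With three magnons the energy shell is a curve, each point of which has just two collisions, and so a single condition closes a chain. The resulting label $J$ does not come from a new finite range operator. Levels with different $J$ obey separate equations, so the spectrum can look integrable. This may be relevant to the numerical evidence of [3].

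Our spectral result has limits. It holds at one loop and for three magnons. Outside $\mathcal W$, and for dual giants, section 3 gives exact eigenstates, but we have not shown that it gives all of them. For four or more magnons we have not determined the spectrum. It would be interesting to know whether the dense set of bound states survives in that case, and whether (5.3) has a finite coupling version built from the reflection matrix of [5, 10].

## Appendix A: The Energy Curve in the Window

Here we prove the two facts used in section 4.

For $|x|=1$ the equation $K=0$ reads
$$\frac{\beta+x}{y}+\overline{(\beta+x)}\,y=\epsilon-2\,\mathrm{Re}(\bar\alpha x).$$
By (4.1) it has two distinct roots, both with $|y|=1$. The coefficient $1+\bar\beta x$ of $y^2$ in $K$ does not vanish for $|x|\le1$. The part of the curve with $|x|<1$ is therefore a two sheeted cover of the disk.

This cover is smooth. Off the axes this follows because $E$ is not a critical value of $h$. On the axes, $\partial_yK=\alpha$ at $O$, $\partial_yK=-\alpha$ at $(0,-\alpha)$, and $\partial_xK=-\beta$ at $(-\beta,0)$. Every component contains a point with $x=0$, where $|y|<1$. The maximum principle then gives $|y|<1$ throughout. The same argument with $x$ and $y$ exchanged shows that the two descriptions of $\Sigma$ agree.

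On $|x|=1$ the discriminant of $K$ with respect to $y$ is
$$x^2\big[(\epsilon-2\,\mathrm{Re}(\bar\alpha x))^2-4|x+\beta|^2\big],$$
and the bracket is negative. By the argument principle the discriminant has two zeros in the disk, and they are simple because $\Sigma$ is smooth. A double cover of a disk with two simple branch points is an annulus, so we can introduce the coordinate $t$.

The differential $dx/\partial_yK$ is holomorphic and non-zero. Since $(\partial_yK)^2$ is the discriminant, it is real along the boundary, as is $dt$. Their ratio is holomorphic and real on the boundary, and hence constant. This gives the integrals of section 4.

The maps $s_1,s_2$ exchange the sheets of the two projections. They are involutions of the annulus with fixed points, so each has the form $t\to\text{const}-t$ with a real constant. A real shift of $t$ gives (4.2). The expression for $2\theta$ follows from $s_1s_2(0,-\alpha)=(-\beta,0)$.

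Next consider $u=2-\xi$, where $\xi=(\alpha+y)/x$. On the curve we also have
$$\xi=\epsilon-\frac{\beta+x}{y}-\bar\alpha x-\bar\beta y .$$
So $u$ is regular on $\Sigma$ except at $O$. There $x$ is a local coordinate and $u\sim-\alpha/x$ has a simple pole. In terms of $\xi$ the curve is
$$\xi^2-(\epsilon-\beta/y-\bar\beta y)\,\xi+(\alpha+y)(\bar\alpha+1/y)=0,$$
and $s_1$ exchanges the two roots. Evaluating this quadratic at $\xi=2$ gives
$$u\cdot(u\circ s_1)=2\,\big(E-\mathcal E(y)\big). \tag{A.1}$$
On the boundary the two roots are complex conjugates, of modulus $|\alpha+y|<2$. Thus (A.1) equals $|u|^2$ and is positive there. A positive trigonometric polynomial of degree at most one can be written as $C^2(1-\bar y_Ay)(1-y_A/y)$ with $|y_A|<1$. This proves (4.3) for $u$, and it gives
$$y\,u\cdot(u\circ s_1)=C^2(1-\bar y_Ay)(y-y_A).$$
On the left, the zeros of $y$ at $O$ and $s_1O$ cancel the two poles. The right side has exactly two zeros on $\Sigma$. Since $u$ and $u\circ s_1$ have equally many zeros, $u$ has exactly one, and it lies at $y=y_A$. The statements for $v$ follow by exchanging $x\leftrightarrow y$ and $\alpha\leftrightarrow\beta$.

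## Appendix B: Generalized Eigenfunctions

We recall the standard argument [18] that polynomially bounded solutions carry the spectral measure.

Let $\Pi$ be the projection valued spectral measure of $H$. For $n=(n_1,n_2)$ put $\mu_{nm}=\langle n|\Pi|m\rangle$ and $\omega_n=(1+n_1+n_2)^{-3}$. The finite measure $\mu=\sum_n\omega_n\mu_{nn}$ has the same null sets as $\Pi$. For $\mu$-almost every $E$, the densities $\rho_{nm}=d\mu_{nm}/d\mu$ satisfy
$$\sum_n\omega_n\rho_{nn}=1,\qquad|\rho_{nm}|^2\le\rho_{nn}\rho_{mm}\le\frac1{\omega_n\omega_m},\qquad\sum_kH_{nk}\rho_{km}=E\rho_{nm}.$$
The last sum is finite because $H$ is a band matrix. For an $m$ with $\rho_{mm}\neq0$, the function $\psi(n)=\rho_{nm}$ is a non-zero, polynomially bounded solution.

## Appendix C: A Charge is Determined by its Symbol

Let $L\ge2$ and $\alpha\ne0$. We show that if $Q\in\mathcal A$ commutes with $H$ and $\hat Q=0$, then $Q=0$.

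The algebra of one oscillator has a basis consisting of $a^k$ ($k\geq0$), $(a^\dagger)^k$ ($k\ge1$) and $|m\rangle\langle n|=(a^\dagger)^m(1-a^\dagger a)a^n$. The kernel of the substitution $a\to z$, $a^\dagger\to1/z$, with $z$ an indeterminate, is spanned by the $|m\rangle\langle n|$.

Suppose $Q\ne0$. Choose a maximal set $S$ of sites such that substituting at the sites of $S$ gives a non-zero result $Q_S$. The set may be empty, but it is not the whole chain because $\hat Q=0$. Substituting at any further site annihilates $Q_S$. Hence, on the sites outside $S$, $Q_S$ is a matrix with finitely many non-zero entries, each a Laurent polynomial in the $z_l$ with $l\in S$.

Give these $z_l$ generic values on the unit circle. Then $Q_S$ is non-zero and commutes with $H_S$, the result of the same substitution in $H$. Its range is a finite dimensional invariant subspace, consisting of states with bounded occupation numbers. So $H_S$ has an eigenvector with bounded occupation numbers.

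The part of $H_S$ which raises the total occupation number is $-\sum_{l\notin S}w_la_l^\dagger$. Here $w_l$ is the sum of those neighbors of site $l$ which are numbers, meaning $\alpha$, $\beta$, or a $z_{l\pm1}$ with $l\pm1\in S$. The $w_l$ are not all zero. If $S$ is empty then $w_1=\alpha$. Otherwise some $w_l$ contains one of the generic variables.

Identify $|n\rangle$ with the monomial $\prod_l X_l^{n_l}$. The raising part then acts as multiplication by a non-zero linear polynomial, so it cannot annihilate the highest degree component of the eigenvector. The eigenvalue equation requires that it does. This contradiction proves that $Q=0$.
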